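\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\ten}{{\otimes}}
\newcommand{\heading}[2]{\begin{center}\large\bfseries \S #1\ #2\end{center}}

\begin{document}

\begin{center}\Large\bfseries A Bogolyubov theorem for polynomials of arbitrary degree\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $d$ be a positive integer, let $p>d$ be a prime, and let $A\subset\F_p^n$ have density at least $p^{-r}$, where $r\geq 2$. We find a non-empty set $V$, defined by $r^{O(1)}$ polynomial equations of degree at most $d$, with the following property. For each $x\in V$ there are $a_1,\dots,a_K\in A$ and scalars $\lambda_1,\dots,\lambda_K$ such that $P(x)=\sum_i\lambda_iP(a_i)$ for all polynomials $P$ of degree at most $d$. The number $K$ depends only on $d$. The case $d=1$ is Bogolyubov's lemma with the bounds of Sanders. A quadratic version with $p^{O(r)}$ equations was recently proved, for $p=2$, by Castro-Silva, Golovnev, Gur and Wolf.
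\end{abstract}

\heading{1}{Introduction}

Bogolyubov's lemma states that a bounded number of additions suffices to generate a large subspace from a dense subset of $\F_p^n$. In~\cite{Sanders}, Sanders proved it with a codimension that is polylogarithmic in the density. We quote the result in a robust form.

\begin{theorem}[Sanders~\cite{Sanders}; see~\cite{SS,HL} for this form]\label{sanders}
Let $r\geq2$ and let $Y$ be a subset of $G=\F_p^n$ of density at least $p^{-r}$. Then there is a subspace of codimension $r^{O(1)}$, each element of which has at least $p^{-r^{O(1)}}|G|^3$ representations as $y_1+y_2-y_3-y_4$ with $y_1,\dots,y_4\in Y$.
\end{theorem}

In many applications, what matters is that a linear map which is known on $Y$ can be evaluated at any point of the subspace from four known values. For a polynomial of higher degree, an additive relation between points gives no such information. Castro-Silva, Golovnev, Gur and Wolf found the appropriate statement for quadratics, and used it to obtain worst-case to average-case reductions.

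\begin{theorem}[Theorem 1.1 in~\cite{CGGW}]\label{quadratic}
Let $A\subset\F_2^n$ have density $\delta>0$. Then there is a non-empty set $W$, defined by $\operatorname{poly}(1/\delta)$ equations of degree at most $2$, such that for each $x\in W$ there are $a_1,\dots,a_7\in A$ with $P(x)=P(a_1)+\dots+P(a_7)$ for all polynomials $P$ of degree at most $2$.
\end{theorem}

A similar theorem was obtained independently by Peluse, as part of a proof of the inverse theorem for the $U^4$ norm when $p\geq5$ (see~\cite[\S1.2]{CGGW}).

By a \emph{variety of degree $d$ and codimension $m$} we mean the common zero set of a list of $m$ polynomials of degree at most $d$. Varieties cannot be avoided in a statement like Theorem~\ref{quadratic}, because a quadratic that vanishes on $A$ also vanishes on $W$. For example, $A=\{(u,v)\in\F_2^{n}\times\F_2^{n}:u\cdot v=0\}$ has density greater than $1/2$ but contains no affine subspace of codimension less than $n$.

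Theorem~\ref{quadratic} leaves two problems open: to find a version for higher degrees, and to make the codimension polylogarithmic, as it is in Theorem~\ref{sanders}. We solve both when the characteristic exceeds the degree.

\begin{theorem}\label{main}
For each positive integer $d$ there is a constant $K=K_d$, and for each prime $p>d$ there is a constant $C=C_{p,d}$, with the following property. Let $r\geq 2$ and let $A\subset\F_p^n$ have density at least $p^{-r}$. Then there is a variety $V$ of degree $d$ and codimension $m\leq r^{C}$ such that $|A\cap V|\geq p^{-m}|A|$, and such that for each $x\in V$ there are $a_1,\dots,a_K\in A$ and $\lambda_1,\dots,\lambda_K\in\F_p$ with
\begin{equation}\label{relation}
P(x)=\lambda_1P(a_1)+\dots+\lambda_KP(a_K)
\end{equation}
for all polynomials $P$ of degree at most $d$.
\end{theorem}

The bound on $m$ is best possible apart from the value of $C$. Indeed, if $A$ is a subspace of codimension $r$, then $V\subset A$. Since $V$ has density at least $p^{-dm}$ by Warning's second theorem, we have $m\geq r/d$. Whether $m=O(r)$ is possible for $d=1$ is the polynomial Bogolyubov conjecture; for recent progress see~\cite{Fei,HKL,PRS}. Our constant $K_2$ is larger than $7$, and we do not treat the case $p\leq d$, so Theorem~\ref{quadratic} itself is not a special case of Theorem~\ref{main}.

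We record two consequences. The first comes from applying the theorem to the common zero set.

\begin{corollary}
Let $p>d$ and $r\geq2$. Suppose that a family of polynomials of degree at most $d$, of any size, has a common zero set of density at least $p^{-r}$. Then this set contains a non-empty variety of degree $d$ and codimension at most $r^C$.
\end{corollary}

The second concerns points outside $V$. As in~\cite{CGGW}, they can be moved into $V$ by a sparse shift.

\begin{corollary}
In the setting of Theorem~\ref{main}, every $y\in\F_p^n$ differs in at most $(p-1)dr^C$ coordinates from a point $x$ that satisfies a relation~\eqref{relation}.
\end{corollary}

\begin{proof}
The function $s\mapsto 1_V(y+s)$ is a non-zero reduced polynomial of degree at most $(p-1)dm$. Pick one of its monomials and set all variables outside that monomial to zero. What remains is a non-zero reduced polynomial, so it takes a non-zero value.
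\end{proof}

Thus, $P(y)$ is always determined by $K$ values of $P$ on $A$ and by $O(r^Cn^{d-1})$ of the coefficients of $P$.

The proof of Theorem~\ref{quadratic} is a density increment on quadratic varieties of high rank. In higher degree, the usual procedure for making a system of polynomials have high rank is far too expensive for Theorem~\ref{main}, and we never carry it out. Instead, we show in \S3 that a dense set of pure tensors generates a multilinear variety with boundedly many summands. In \S4 we show that such a variety in turn generates every tensor of bounded rank that has a few prescribed contractions equal to zero. This lets us correct a relation of degree $d-1$ to a relation of degree $d$.

The argument depends on Mili\'cevi\'c's recent quasipolynomial structure theorem for Freiman multihomomorphisms~\cite{MilUk}. The plan of \S3, which is to find subspaces in the rows, intersect their annihilators and apply a Freiman-type theorem, is that of the bilinear Bogolyubov theorems of Bienvenu and L\^e~\cite{BL}, Gowers and Mili\'cevi\'c~\cite{GMbilinear}, and Hosseini and Lovett~\cite{HL}. Multilinear Bogolyubov arguments appear in~\cite{GMmulti,MilUk}. In \S4 we adapt the method that Gowers and Mili\'cevi\'c used in~\cite{GMext} to extend multilinear maps.

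\heading{2}{Preliminaries}

Fix a prime $p$, and write $\F=\F_p$ and $\chi(t)=e^{2\pi it/p}$. The assumption $p>d$ is used only in the last step of the deduction of Theorem~\ref{main}.

\medskip
\noindent\textbf{Notation.} All vector spaces are finite-dimensional over $\F$. The parameter $r$ is at least $2$, and we may take it to be an integer. Implied constants depend only on $p$ and on the integers called $d,k,L,N$. We write $G^*$ for the dual of $G$, and $U^\perp$ for the annihilator of a subspace $U$ of $G$ or of $G^*$.

Given spaces $G_1,\dots,G_k$ and $I\subset[k]$, put $G_I=\prod_{i\in I}G_i$, and let $x_I$ be the projection to $G_I$ of $x\in G_{[k]}$. The set $G_\emptyset$ is a single point. A \emph{form of type $I$}, where $I\neq\emptyset$, is a multilinear map $G_I\to\F$. For a list $\beta$ of $m$ forms, possibly of different types, the common zero set $Z(\beta)\subset G_{[k]}$ is a \emph{multilinear variety of codimension $m$}. It has density at least $p^{-m}$, since if the coordinates are chosen in order, each form imposes one homogeneous linear condition on the last coordinate that it involves.

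For $x\in G_{[k]}$ we write $\ten x=x_1\otimes\dots\otimes x_k$. For $B\subset G_{[k]}$, let $\Sigma_K(B)$ be the set of linear combinations of at most $K$ tensors $\ten x$ with $x\in B$. We say that $B$ \emph{$K$-generates} $B'$ if $\ten x\in\Sigma_K(B)$ for all $x\in B'$.

\medskip
We use two structure theorems. The first is a standard consequence of the Balog--Szemer\'edi--Gowers theorem and the results of Sanders.

\begin{theorem}[\cite{Gowers,Sanders}]\label{affine}
Let $G,H$ be vector spaces, let $W\subset G$ and let $\phi:W\to H$. Suppose that at least $p^{-r}|G|^3$ quadruples in $W^4$ satisfy both $w_1+w_2=w_3+w_4$ and $\phi(w_1)+\phi(w_2)=\phi(w_3)+\phi(w_4)$. Then $\phi$ agrees with an affine map on at least $p^{-r^{O(1)}}|G|$ points of $W$.
\end{theorem}

A \emph{line in direction $i$} is a subset of $G_{[k]}$ obtained by fixing all coordinates except the $i$th. A map on a subset of $G_{[k]}$ is a \emph{Freiman multihomomorphism} if it respects every additive quadruple in its domain that lies on such a line.

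\begin{theorem}[Mili\'cevi\'c, Theorem 4 in~\cite{MilUk}]\label{multihom}
Let $X\subset G_{[k]}$ have density at least $p^{-r}$, and let $\phi$ be a Freiman multihomomorphism from $X$ to a vector space $H$. Then $\phi$ agrees with a multiaffine map $G_{[k]}\to H$ on at least $p^{-r^{O(1)}}|G_{[k]}|$ points of $X$.
\end{theorem}

We shall have to apply Theorem~\ref{sanders} with the summands confined to a subspace that is not known in advance.

\begin{lemma}\label{relative}
Let $Y\subset G$ have density at least $p^{-r}$. Then there are a subspace $U\leq G^*$ of dimension $r^{O(1)}$ and a set $\Lambda\subset G^*\setminus\{0\}$ of size at most $p^{r^{O(1)}}$ with the following property. If $H\leq G$ has codimension at most $r$ and $H^\perp\cap\Lambda=\emptyset$, then
\[H\cap U^\perp\subset 2(Y\cap H)-2(Y\cap H).\]
\end{lemma}

\begin{proof}
Let $f=1_Y$ and $\hat f(\theta)=\ex_y f(y)\chi(-\theta(y))$. Theorem~\ref{sanders} gives $U$ and $\eta\geq p^{-r^{O(1)}}$ such that
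\[\ex_{a,b,c}f(a)f(b)f(c)f(a+b-c-y)\geq\eta\]
for all $y\in U^\perp$. Put $\tau=\eta p^{-3r}/2$ and $\Gamma=\{\theta:|\hat f(\theta)|\geq\tau\}$. Then $|\Gamma|\leq\tau^{-2}$ by Parseval's identity. We take $\Lambda=(\Gamma-\Gamma)\setminus\{0\}$.

Let $y\in H\cap U^\perp$. Restricting the average above to $a,b,c\in H$ gives
\[\sum_{\zeta_1,\zeta_2,\zeta_3\in H^\perp}\ \ex_{a,b,c\in G}f(a)f(b)f(c)f(a+b-c-y)\chi\big(\zeta_1(a)+\zeta_2(b)-\zeta_3(c)\big).\]
The term with $\zeta_1=\zeta_2=\zeta_3=0$ is at least $\eta$. Any other term has absolute value at most
\[\sum_\theta|\hat f(\theta)|\,|\hat f(\theta+\zeta_1)|\,|\hat f(\theta+\zeta_2)|\,|\hat f(\theta+\zeta_3)|.\]
If $\zeta_i\neq0$, then $\theta$ and $\theta+\zeta_i$ are never both in $\Gamma$, so the product of those two factors is at most $\tau$. The product of the other two has sum at most $1$, by Cauchy--Schwarz and Parseval. The restricted average is therefore at least $\eta-p^{3r}\tau>0$. Since $a+b-c-y\in H$ whenever $a,b,c\in H$, we are done.
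\end{proof}

The next lemma serves the same purpose in several variables. It says that a single small grid forces all multiaffine varieties of low codimension that contain it to meet a given dense set.

\begin{lemma}\label{hitting}
There are integers $t_1,\dots,t_N\leq r^{O(1)}$, depending only on $N$ and $r$, with the following property. Let $R\subset G_{[N]}$ have density at least $p^{-r}$. Independently for each $i$, let $T_i\leq G_i$ be the span of $t_i$ independent uniformly random vectors. Then, with probability at least $1-p^{-r}$, the following holds: any list of at most $r$ multiaffine functions $G_{[N]}\to\F$ that vanish on $T_1\times\dots\times T_N$ has a common zero in $R$.
\end{lemma}

\begin{proof}
Suppose first that $N=1$. Put $t=3r+1$ and let $e_1,\dots,e_t$ be the random vectors. For fixed $y$, the $p^{3r}$ points $y-\sum_ic_ie_i$ with $c_1=1$ are uniform and pairwise independent. By Chebyshev's inequality, $y\notin R+T_1$ with probability at most $p^{-2r}$. So with probability at least $1-p^{-r}$, the complement of $R+T_1$ has density less than $p^{-r}$. The common zero set of at most $r$ affine functions that vanish on $T_1$ is a subspace $H\supset T_1$ of density at least $p^{-r}$. It then meets $R+T_1$, and hence it meets $R$.

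Now let $N>1$. Let $Y$ be the set of $y\in G_N$ for which the slice $R_y\subset G_{[N-1]}$ has density at least $p^{-r}/2$. Then $Y$ has density at least $p^{-r}/2$. Take $t_1,\dots,t_{N-1}$ from the inductive hypothesis with parameter $r+2$, and let $Y'$ be the set of $y\in Y$ for which its conclusion holds for $R_y$. Each $y\in Y$ fails to be in $Y'$ with probability at most $p^{-r}/4$. Thus $|Y'|\geq|Y|/2$ with probability at least $1-p^{-r}/2$. Given such $T_1,\dots,T_{N-1}$, apply the case $N=1$ to $Y'$ with parameter $r'=(r+2)\prod_{i<N}(t_i+1)$. This determines $t_N$, and fails with probability at most $p^{-r}/4$.

Suppose that both steps succeed, and take functions as in the statement. The set of $y$ such that they vanish on $T_1\times\dots\times T_{N-1}\times\{y\}$ contains $T_N$. It is defined by at most $r'$ affine equations, because it is enough to test each of the first $N-1$ coordinates at zero and at the spanning vectors. Hence it contains some $y\in Y'$, and the functions have a common zero in $R_y\times\{y\}$.
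\end{proof}

We also need a standard fact about colourings.

\begin{lemma}\label{colour}
Let $D$ be a non-empty finite set, and suppose that $D\times D$ is coloured so that each row and each column contains at most $M$ colours. Then some colour has density at least $M^{-2}$.
\end{lemma}

\begin{proof}
Let $z,w\in D$ be independent and uniform, and let $c$ be the colour of $(z,w)$. Write $\mathbf H$ for entropy and $\mathbf I$ for mutual information. By independence, $\mathbf I(c;z)\leq \mathbf I(c;z\mid w)\leq \mathbf H(c\mid w)$. Therefore $\mathbf H(c)\leq \mathbf H(c\mid z)+\mathbf H(c\mid w)\leq2\log M$.
\end{proof}

Finally, the \emph{bias} of a form $\mu$ of type $I$ is $\bias\mu=\ex_{x\in G_I}\chi(\mu(x))$.

\begin{lemma}[Lovett, Lemma 2.1 in~\cite{Lovett}]\label{lovett}
If $\psi:G_I\to\F$ is multiaffine and its component of type $I$ is $\mu$, then $|\ex_x\chi(\psi(x))|\leq\bias\mu$.
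\end{lemma}

\begin{theorem}[Janzer~\cite{Janzer}, Mili\'cevi\'c~\cite{MilRank}]\label{prank}
Let $\mu$ be a form of type $I$, where $|I|\geq2$, and suppose that $\bias\mu\geq p^{-r}$. Then $\mu$ is a sum of $r^{O(1)}$ products $\mu'(x_J)\mu''(x_{I\setminus J})$ of forms, with $\emptyset\neq J\subsetneq I$.
\end{theorem}

\heading{3}{Generating a multilinear variety from a dense set}

For $0\leq j\leq k$, call a multilinear variety in $G_{[k]}$ \emph{$j$-high} if each of its defining forms involves a coordinate with index greater than $j$.

\begin{theorem}\label{step}
Let $1\leq j\leq k$. Let $Z\subset G_{[k]}$ be a $j$-high variety of codimension at most $r$, and let $X\subset G_{[j]}$ have density at least $p^{-r}$. Then there are a $(j-1)$-high variety $Z'$ of codimension $r^{O(1)}$ and a set $X'\subset G_{[j-1]}$ of density at least $p^{-r^{O(1)}}$ such that
\[B=\{x\in Z:x_{[j]}\in X\}\]
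$2^{j+2}$-generates $\{x\in Z':x_{[j-1]}\in X'\}$.
\end{theorem}

\noindent\textbf{Remark.} The theorem removes one coordinate from the unstructured condition, at the cost of some further forms. There is no rank assumption on $Z$. Its place is taken by the assumption that $Z$ is $j$-high, which allows us to substitute fixed vectors for any of the first $j$ variables and still be left with forms.

\medskip
We may apply the theorem for $j=k,k-1,\dots,1$ in turn, starting with the empty list of forms. The last set $X'$ is a non-empty subset of $G_\emptyset$, so it imposes no condition. This gives the following.

\begin{corollary}\label{generate}
There is $K$, depending only on $k$, such that every subset of $G_{[k]}$ of density at least $p^{-r}$ $K$-generates a multilinear variety of codimension $r^{O(1)}$.
\end{corollary}

We prove Theorem~\ref{step} in three stages. In the proof, \emph{dense} means of density at least $p^{-r^{O(1)}}$. We pass to dense subsets only a bounded number of times. Put $m=j-1$, and write a point of $G_{[k]}$ as $(v,y,x_{>j})$ with $v\in G_{[m]}$ and $y\in G_j$.

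Given a $j$-high variety $W$ and subspaces $E_i\leq G_i$ for $i\leq j$, define
\[W[E_1,\dots,E_j]=\big\{x:(y_1,\dots,y_j,x_{>j})\in W\text{ whenever }y_i\in\langle x_i\rangle+E_i\text{ for all }i\leq j\big\}.\]
Zero subspaces are omitted from the notation. This subset of $W$ is cut out by the forms obtained from those of $W$ by substituting basis vectors of the $E_i$ for any subset of the first $j$ variables. It is therefore a $j$-high variety, whose codimension is at most $\prod_i(1+\dim E_i)$ times that of $W$.

\bigskip
\noindent\textbf{3.1. The rows may be replaced by subspaces.}
\smallskip

For a dense set of $v\in G_{[m]}$, the row $Y_v=\{y:(v,y)\in X\}$ has density at least $p^{-r-1}$. For these $v$, let $U_v\leq G_j^*$ and $\Lambda_v$ be given by Lemma~\ref{relative}, with parameter $r+1$. Let $E\leq G_j$ be spanned by $t$ random vectors. The probability that $E^\perp$ meets $\Lambda_v$ is at most $|\Lambda_v|p^{-t}$, which is at most $1/2$ for a suitable $t=r^{O(1)}$. So we may fix $E$ and a dense set $X_1$ of these $v$ such that $E^\perp\cap\Lambda_v=\emptyset$ for all $v\in X_1$. Put $Z_1=Z[E]$ and
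\[B_1=\{(v,y,x_{>j})\in Z_1:v\in X_1,\ y\in U_v^\perp\}.\]

We claim that $B$ $4$-generates $B_1$. Let $(v,y,x_{>j})\in B_1$, and put $H=\{y':(v,y',x_{>j})\in Z\}$. This is a subspace of codimension at most $r$ that contains $y$ and $E$. In particular, $H^\perp\cap\Lambda_v=\emptyset$. By Lemma~\ref{relative}, $y=y_1+y_2-y_3-y_4$ with each $y_i\in Y_v\cap H$. The four points $(v,y_i,x_{>j})$ lie in $B$, which proves the claim.

If $j=1$, then $B_1$ is a multilinear variety of codimension $r^{O(1)}$, and the theorem is proved. From now on we assume that $m\geq1$.

\bigskip
\noindent\textbf{3.2. The popular intersections are multiaffine.}
\smallskip

For $v\in G_{[m]}$ and $\varepsilon\in\{0,1\}^m$, write $\varepsilon v=(\varepsilon_1v_1,\dots,\varepsilon_mv_m)$. Let
\[D_v=\{z\in G_{[m]}:z+\varepsilon v\in X_1\text{ for all }\varepsilon\in\{0,1\}^m\}.\]
By $m$ applications of the Cauchy--Schwarz inequality, the average density of $D_v$ is at least the $2^m$th power of the density of $X_1$. Hence $D_v$ is dense for all $v$ in a dense set $X_2$. For $z\in D_v$ put
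\[U(z,v)=\sum_{\varepsilon\in\{0,1\}^m}U_{z+\varepsilon v}.\]
These spaces have dimension at most some $q=r^{O(1)}$, so each has at most $p^{q^2}$ subspaces.

For $v\in X_2$, colour the pair $(z,w)\in D_v^2$ by $U(z,v)\cap U(w,v)$. By Lemma~\ref{colour} there is a subspace $I_v\leq G_j^*$ for which
\[R_v=\{(z,w)\in D_v^2:U(z,v)\cap U(w,v)=I_v\}\]
is dense in $G_{[m]}^2$. Choose $\phi(v)\in(G_j^*)^q$ so that its $q$ entries span $I_v$.

\begin{claim*}
The map $\phi$ agrees with a multiaffine map $\Phi:G_{[m]}\to(G_j^*)^q$ on a dense set $X_3\subset X_2$.
\end{claim*}

\begin{proof}
For each $\varepsilon\in\{0,1\}^m$ and $u\in X_1$, choose $f_\varepsilon(u)\in U_u^q$ uniformly and independently. Set $f_\varepsilon=0$ outside $X_1$. For each $v\in X_2$ there is a dense set of $z\in D_v$ with $I_v\leq U(z,v)$. For such $z$, the sum $\sum_\varepsilon f_\varepsilon(z+\varepsilon v)$ is uniform in $U(z,v)^q$, so
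\begin{equation}\label{boxsum}
\phi(v)=\sum_{\varepsilon}f_\varepsilon(z+\varepsilon v)
\end{equation}
with probability at least $p^{-q^2}$. By averaging, we may fix the maps $f_\varepsilon$ and a dense set $\Omega\subset X_2$ such that, for every $v\in\Omega$, equation~\eqref{boxsum} holds for a dense set of $z$.

Let $\Omega'$ be any dense subset of $\Omega$ and let $i\in[m]$. The lines in direction $i$ on which $\Omega'$ has at least half its overall density form a dense set of lines. Fix one of them, identify it with $G_i$, and let $W\subset G_i$ be its intersection with $\Omega'$. Fix the coordinates of $z$ other than the $i$th by averaging, and group the terms of~\eqref{boxsum} according to $\varepsilon_i$. We obtain maps $f,g$ on $G_i$ such that
\[b-a\in W\quad\text{and}\quad\phi(b-a)=f(a)+g(b)\]
for a dense set of pairs $(a,b)\in G_i^2$. By Cauchy--Schwarz, there is a dense set of $(a,a',b,b')$ for which this holds on all of $\{a,a'\}\times\{b,b'\}$. Each of these gives an additive quadruple
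\[(b-a)+(b'-a')=(b-a')+(b'-a)\]
in $W$ that is respected by $\phi$, and each quadruple arises at most $|G_i|$ times. By Theorem~\ref{affine}, $\phi$ agrees with an affine map on a dense subset of $W$.

Taking the union over these lines gives a dense subset of $\Omega'$ on which $\phi$ respects all additive quadruples in direction $i$. This property passes to subsets. After doing this for $i=1,\dots,m$ in turn, we have a dense set on which $\phi$ is a Freiman multihomomorphism. Theorem~\ref{multihom} now proves the claim.
\end{proof}

Write each entry of $\Phi$ as a sum $\Phi_l(v)=\sum_{J\subset[m]}\Phi_{l,J}(v_J)$ of multilinear maps, where $\Phi_{l,\emptyset}$ is a constant. Let $Z_\Phi\subset G_{[k]}$ be defined by the $2^mq$ forms $\Phi_{l,J}(x_J)(x_j)$. Each of these involves coordinate $j$, so $Z_\Phi$ is $(j-1)$-high. Moreover,
\begin{equation}\label{orth}
\text{if }(v,y,x_{>j})\in Z_\Phi\text{ and }v\in X_3,\text{ then }y\in I_v^\perp.
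\end{equation}

\bigskip
\noindent\textbf{3.3. The boxes can be found inside the variety.}
\smallskip

Let $E_j\leq G_j$ be spanned by $2q+2$ random vectors. For $v\in X_3$, let $R'_v$ be the set of $(z,w)\in R_v$ such that no non-zero element of $U(z,v)+U(w,v)$ vanishes on $E_j$. A given pair fails this condition with probability at most $p^{-2}\leq1/4$. So we may fix $E_j$ and a dense set $X_4\subset X_3$ such that $|R'_v|\geq|R_v|/2$ for all $v\in X_4$. Put $Z_2=Z_1[E_j]$.

Choose $r_1=r^{O(1)}$ so that all these sets $R'_v$ have density at least $p^{-r_1}$, and so that $r_1$ is at least $2^{m+1}$ times the codimension of $Z_2$. We apply Lemma~\ref{hitting}, with parameter $r_1$ and $N=2m$, to the sets $R'_v\subset G_{[m]}\times G_{[m]}$. The distribution of the random subspaces does not depend on $v$. Hence there is a single choice of $T_i,T_i'\leq G_i$, for $i\in[m]$, for which the conclusion of the lemma holds for all $v$ in a dense set $X'\subset X_4$. Define
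\[Z'=Z_2[T_1+T_1',\dots,T_m+T_m']\cap Z_\Phi.\]
This is a $(j-1)$-high variety of codimension $r^{O(1)}$.

Let $x=(v,y,x_{>j})\in Z'$ with $v\in X'$. Consider the following conditions on $(z,w)$:
\begin{equation}\label{inside}
(z+\varepsilon v,y,x_{>j})\in Z_2\quad\text{and}\quad(w+\varepsilon v,y,x_{>j})\in Z_2\quad\text{for all }\varepsilon\in\{0,1\}^m.
\end{equation}
They amount to at most $r_1$ multiaffine equations. By the definition of $Z'$, they hold on $\prod_iT_i\times\prod_iT_i'$. They therefore have a solution $(z,w)\in R'_v$.

By~\eqref{orth}, $y$ is annihilated by $U(z,v)\cap U(w,v)$. So there is a linear functional on $U(z,v)+U(w,v)$ that is zero on $U(z,v)$ and is evaluation at $y$ on $U(w,v)$. Since restriction to $E_j$ is injective on this sum, the functional is evaluation at some $e\in E_j$. That is,
\[e\in U(z,v)^\perp\quad\text{and}\quad y-e\in U(w,v)^\perp.\]
By~\eqref{inside} and the definition of $Z_2$, the points $(z+\varepsilon v,e,x_{>j})$ and $(w+\varepsilon v,y-e,x_{>j})$ lie in $Z_1$. Since $z,w\in D_v$, the last display shows that they lie in $B_1$. Finally,
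\[\ten x=\sum_{\varepsilon\in\{0,1\}^m}(-1)^{m-|\varepsilon|}\Big(\ten(z+\varepsilon v,e,x_{>j})+\ten(w+\varepsilon v,y-e,x_{>j})\Big).\]
Thus $\ten x\in\Sigma_{2^j}(B_1)\subset\Sigma_{2^{j+2}}(B)$, which proves Theorem~\ref{step}.\qed

\heading{4}{From multilinear varieties to polynomial varieties}

The \emph{contraction} by a form $\gamma$ of type $I$ is the linear map $\bigotimes_{i\in[k]}G_i\to\bigotimes_{i\notin I}G_i$ that sends $\ten x$ to $\gamma(x_I)\,\ten x_{[k]\setminus I}$. A list of forms \emph{kills} a tensor if the contraction of the tensor by each of the forms is zero. A list $\beta$ clearly kills every combination of tensors $\ten x$ with $x\in Z(\beta)$. The remaining ingredient is a converse, with control on the number of summands.

\begin{proposition}\label{tensor}
Let $\mathcal F$ be a non-empty family of subsets of $[k]$ that is closed under taking subsets, and let $L$ be a positive integer. Then there is $K=K(\mathcal F,L)$ with the following property. For every list $\beta$ of at most $r$ forms with types in $\mathcal F$, there is a list $\gamma$ of $r^{O(1)}$ forms such that every $\xi\in\Sigma_L(G_{[k]})$ killed by $\gamma$ lies in $\Sigma_K(Z(\beta))$.
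\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{tensor}]
Let $G=\F_p^n$. We use induction on $d$, starting from $d=0$, where we may take $V=G$ and $K_0=1$.

Let $d\geq1$, and let $B\subset G^d$ be the set of $h=(h_1,\dots,h_d)$ for which $A$ contains a cube $\{b+\sum_i\varepsilon_ih_i:\varepsilon\in\{0,1\}^d\}$. By Cauchy--Schwarz, $B$ has density at least $p^{-2^dr}$. Apply Corollary~\ref{generate} to $B$, and then apply Proposition~\ref{tensor} to the resulting variety, with $L=K_{d-1}+1$. We obtain forms $\gamma_1,\dots,\gamma_s$, where $s=r^{O(1)}$, and a constant $K'$ that depends only on $d$, such that
\begin{equation}\label{cheap}
\text{every }\xi\in\Sigma_L(G^d)\text{ killed by }\gamma_1,\dots,\gamma_s\text{ lies in }\Sigma_{K'}(B).
\end{equation}

Let $Q_l(x)=\gamma_l(x,\dots,x)$, which is a polynomial of degree at most $d$. Choose $c\in\F^s$ such that the set $W=\{x:Q_l(x)=c_l\text{ for all }l\}$ satisfies $|A\cap W|\geq p^{-s}|A|$. Apply the inductive hypothesis to $A\cap W$, obtaining a variety $V'$ of degree $d-1$ and codimension $m'=r^{O(1)}$. Put $V=V'\cap W$ and $m=m'+s$. Then $|A\cap V|\geq p^{-m}|A|$.

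Let $x\in V$. Since $x\in V'$, there are $K_{d-1}$ points $a_i\in A\cap W$ and scalars $\lambda_i$ such that $P(x)=\sum_i\lambda_iP(a_i)$ whenever $\deg P\leq d-1$. In particular, $x^{\otimes e}=\sum_i\lambda_ia_i^{\otimes e}$ for $0\leq e\leq d-1$. Consider the tensor
\[\xi=x^{\otimes d}-\sum_i\lambda_ia_i^{\otimes d}\in\Sigma_L(G^d).\]
Suppose that $\gamma_l$ has type $I$, and put $e=d-|I|\leq d-1$. As $x$ and all the $a_i$ lie in $W$, the contraction of $\xi$ by $\gamma_l$ is
\[Q_l(x)x^{\otimes e}-\sum_i\lambda_iQ_l(a_i)a_i^{\otimes e}=c_l\Big(x^{\otimes e}-\sum_i\lambda_ia_i^{\otimes e}\Big)=0.\]
By~\eqref{cheap}, $\xi=\sum_{u=1}^{K'}\nu_u\,\ten h^u$ for some $h^u\in B$ and $\nu_u\in\F$. Let $b_u$ be the base point of a cube in $A$ with sides $h^u$.

Now let $P$ have degree at most $d$. Its $d$-fold difference $\Theta(h)=\Delta_{h_1}\cdots\Delta_{h_d}P$ does not depend on the base point and is multilinear in $h$. Since $p>d$, we may divide by $d!$, and $P(y)-\Theta(y,\dots,y)/d!$ has degree at most $d-1$. Regarding $\Theta$ as a linear functional on $G^{\otimes d}$, we find that
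\[P(x)-\sum_i\lambda_iP(a_i)=\frac{\Theta(\xi)}{d!}=\sum_{u=1}^{K'}\frac{\nu_u}{d!}\sum_{\varepsilon\in\{0,1\}^d}(-1)^{d-|\varepsilon|}P\Big(b_u+\sum_i\varepsilon_ih^u_i\Big).\]
The points and coefficients here do not depend on $P$, and all the points other than $x$ lie in $A$. This is~\eqref{relation}, with $K_d=K_{d-1}+2^dK'$.
\end{proof}

Three features of the next proof are taken from~\cite{GMext}: the induction on $\mathcal F$, the separation of the forms of a maximal type according to their bias, and the addition of an auxiliary point on which all mixed evaluations vanish.

\begin{proof}[Proof of Proposition~\ref{tensor}]
We use induction on $|\mathcal F|$. If $\mathcal F=\{\emptyset\}$, then $\beta$ is empty and we take $K=L$. Otherwise, let $S$ be a maximal member of $\mathcal F$. After relabelling, we may assume that $S=[s]$. Put
\[\mathcal F'=\mathcal F\setminus\{S\},\qquad L'=K(\mathcal F',L),\qquad M=2^kL'r,\qquad t=r+2M.\]

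Let $\mathcal V$ be the span of the forms of type $S$ in $\beta$. Let $\alpha_1,\dots,\alpha_a$ be a maximal linearly independent family of elements of $\mathcal V$ with bias at least $p^{-t}$, and extend it to a basis by $\rho_1,\dots,\rho_b$. By maximality,
\begin{equation}\label{lowbias}
\bias\mu<p^{-t}\quad\text{for all }\mu\in\mathcal V\setminus\langle\alpha_1,\dots,\alpha_a\rangle.
\end{equation}
By Theorem~\ref{prank}, the $\alpha_i$ vanish on the common zero set of $r^{O(1)}$ forms whose types are proper subsets of $S$. (If $s=1$ then $a=0$, since a non-zero linear form has bias zero.) Let $\beta'$ consist of these forms together with the forms of $\beta$ that are not of type $S$. The types of $\beta'$ lie in $\mathcal F'$, so the inductive hypothesis provides a list $\gamma'$. We let $\gamma$ consist of $\gamma'$ and $\rho_1,\dots,\rho_b$.

Suppose that $\xi\in\Sigma_L(G_{[k]})$ is killed by $\gamma$. Since it is killed by $\gamma'$, we have $\xi=\sum_{l=1}^{L'}\lambda_l\,\ten x^l$ with $x^l\in Z(\beta')$. Write $\alpha=(\alpha_1,\dots,\alpha_a)$ and $\rho=(\rho_1,\dots,\rho_b)$, and put $v_l=\rho(x^l_S)\in\F^b$. Then $\alpha(x^l_S)=0$ for all $l$, and since $\xi$ is killed by $\rho$,
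\begin{equation}\label{cancel}
\sum_l\l\,v_l\otimes\big(\ten x^l_{[k]\setminus S}\big)=0.
\end{equation}

Let $Y\subset G_S$ be the multilinear variety defined by the forms
\[e_J\longmapsto\mu(e_J,x^l_{I\setminus J}),\]
where $l\in[L']$, $\mu$ is a form of $\beta$, $I$ is its type, and $J$ is a non-empty subset of $I\cap S$ other than $S$. There are at most $M$ such forms, and their types are proper subsets of $S$.

\begin{claim*}
There are $e_i\in G_i$ for $2\leq i\leq s$ and a linear map $\sigma:\F^b\to G_1$ such that, for every $v\in\F^b$, the point $e(v)=(\sigma(v),e_2,\dots,e_s)$ satisfies $e(v)\in Y$, $\alpha(e(v))=0$ and $\rho(e(v))=v$.
\end{claim*}

\begin{proof}[Proof of the claim]
Choose $e'=(e_2,\dots,e_s)$ uniformly at random. With probability at least $p^{-M}$, all the defining forms of $Y$ that do not involve the first coordinate vanish at $e'$. Let $\psi_1,\psi_2,\dots$ be the remaining ones, and let $H\leq G_1$ be the common kernel of the linear functionals $\psi_i(\cdot,e')$ and $\alpha_i(\cdot,e')$.

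If $\rho(\cdot,e')$ does not map $H$ onto $\F^b$, then a non-trivial combination of the $\rho_i(\cdot,e')$ lies in the span of these functionals. In other words, $\psi(\cdot,e')=0$ for some $\psi=\mu+\sum_ic_i\psi_i$ with $\mu\in\mathcal V\setminus\langle\alpha_1,\dots,\alpha_a\rangle$. There are at most $p^{r+M}$ such functions $\psi$. Each is linear in the first coordinate and has $\mu$ as its component of type $S$. So Lemma~\ref{lovett} and~\eqref{lowbias} give
\[\mathbb P\big(\psi(\cdot,e')=0\big)=\ex_{e\in G_S}\chi(\psi(e))\leq\bias\mu<p^{-t}.\]
Surjectivity therefore fails with probability less than $p^{r+M-t}=p^{-M}$. Hence some $e'$ has both properties, and we let $\sigma:\F^b\to H$ be a right inverse of $\rho(\cdot,e')$.
\end{proof}

Put $e^l=e(-v_l)$. For $J\subset S$, let $x^{l,J}$ be obtained from $x^l$ by replacing $x^l_i$ with $e^l_i$ for each $i\in J$. Let $y^l$ be obtained from $x^l$ by adding $e^l_i$ to $x^l_i$ for each $i\in S$. Then
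\begin{equation}\label{expand}
\ten x^l=\ten y^l-\sum_{\emptyset\neq J\subsetneq S}\ten x^{l,J}-\ten x^{l,S}.
\end{equation}

We check that $y^l$, and the points $x^{l,J}$ with $\emptyset\neq J\subsetneq S$, lie in $Z(\beta)$. First let $\mu$ be a form of $\beta$ of type $I\neq S$. As $S$ is maximal, $I\cap S$ is a proper subset of $S$. For any $J\subset S$, the form $\mu$ vanishes at $x^{l,J}$: if $I\cap J=\emptyset$ this is because $x^l\in Z(\beta')$, and otherwise it is because $e^l\in Y$. By multilinearity, $\mu$ also vanishes at $y^l$.

Next let $\mu\in\mathcal V$. It vanishes at $x^{l,J}$ for $\emptyset\neq J\subsetneq S$, again because $e^l\in Y$. Consequently $\mu(y^l_S)=\mu(x^l_S)+\mu(e^l)$. This is zero when $\mu$ is one of the $\alpha_i$ or one of the $\rho_i$, and so it is zero for all $\mu\in\mathcal V$.

It remains to deal with the last term of~\eqref{expand}. Applying the linear map $v\mapsto-\sigma(v)\otimes e_2\otimes\dots\otimes e_s$ to the first factor in~\eqref{cancel} gives $\sum_l\lambda_l\,\ten x^{l,S}=0$. Multiplying~\eqref{expand} by $\lambda_l$ and summing over $l$, we conclude that $\xi\in\Sigma_K(Z(\beta))$ with $K=2^kL'$. This proves the proposition, and hence Theorem~\ref{main}.
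\end{proof}

\end{document}
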